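\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcounter{numero}
\newenvironment{stat}[1]{\par\medskip\noindent\refstepcounter{numero}\textbf{#1 \thenumero.---}\ \itshape}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\par\vskip 9mm\noindent{\large\bfseries #1}\par\nobreak\vskip 2mm}
\newcommand{\ssect}[1]{\par\vskip 5mm\noindent{\bfseries #1}\par\nobreak\vskip 2mm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\GL}{GL}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Gk}{\mathrm{G}_k}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
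\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\INV}{\textnormal{\textsc{(inv)}}}

\begin{document}

\begin{center}
{\LARGE The regular weak inverse Galois problem\\[2mm] with prescribed ramification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm
\centerline{\bf R\'esum\'e}
\vskip 2mm
{\small Deschamps et Legrand ont r\'ealis\'e tout groupe fini comme groupe d'automorphismes d'une extension r\'eguli\`ere de $k(T)$, quel que soit le corps $k$. Nous montrons que l'on peut imposer en outre la courbe de base et toute la ramification, \`a la seule condition, n\'ecessaire, que ces donn\'ees soient hyperboliques. Nous d\'eterminons exactement les sch\'emas en groupes finis \'etales ainsi obtenus.\par}
\vskip 5mm
\centerline{\bf Abstract}
\vskip 2mm
{\small Deschamps and Legrand realized every finite group as the automorphism group of a regular extension of $k(T)$, for any field $k$. We show that one may also prescribe the base curve and the whole ramification, tame or wild, under the sole and necessary condition that these data be hyperbolic. We determine exactly which finite \'etale group schemes arise in this way. Over number fields, $\ell$-adic fields and finite fields, they all do. In characteristic zero, we also decide when the group can be made the full automorphism group of the covering curve; over number fields it always can.\par}

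\sect{1.--- Introduction.}

It is not known whether every finite group is a Galois group over $\QQ$. The question becomes accessible if one asks only for a finite separable extension, normal or not, with a given automorphism group. This is the Weak Inverse Galois Problem. It was solved over $\QQ$ by E.~Fried and Koll\'ar \cite{FK78} and M.~Fried \cite{Fri80}, and over all Hilbertian fields by Legrand and Paran \cite{LP18}. Deschamps and Legrand then settled its regular form \cite[Th\'eor\`eme 1]{DL21}: for every field $k$, each finite group is the automorphism group of a finite separable extension $E/k(T)$ with $E/k$ regular.

This theorem has since been strengthened in several ways. Fehm, Legrand and Paran \cite{FLP19} extended it to embedding problems. Bragg \cite{Bra23} replaced the projective line by any curve and the group by any finite \'etale group scheme, which he obtained as the full automorphism group scheme of the covering curve. Over a finite field, Entin \cite{Ent24}, using his work with Tsang \cite{ET24}, confined the ramification to one given place, and left open the unramified case in genus at least $2$. None of these results allows the ramification to be fixed in advance. Over $\CC$, where there is no descent problem, results of that kind follow from the theory of Fuchsian groups \cite{Gre74,BL05,Jon18}. Our aim is to fix the ramification over an arbitrary field.

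Throughout, $k$ is a field of characteristic $p\geq 0$, with algebraic closure $\kb$ and absolute Galois group $\Gk$. We let $X$ be a smooth projective geometrically connected $k$-curve of genus $g$, and $K=k(X)$. By a \emph{regular extension} $E/K$ we mean a finite separable extension with $E\cap\kb=k$. Its ramification is always understood to be that of $E\kb/K\kb$. The group $\uAut(E/K)=\Aut(E\kb/K\kb)$ is a finite \emph{$\Gk$-group}, that is, a finite group with a continuous action of $\Gk$, or equivalently a finite \'etale group scheme over $k$. Its group of fixed points is $\Aut(E/K)$.

\begin{stat}{Theorem}\label{T1}
Let $(e_x)_{x\in X(\kb)}$ be a $\Gk$-invariant family of positive integers, almost all equal to $1$ and none divisible by $p$. The following are equivalent:

{\rm i)} $2g-2+\sum_x(1-1/e_x)>0$,

{\rm ii)} for every finite group $G$, there is a regular extension $E/K$ with $\Aut(E/K)=\uAut(E/K)\cong G$ whose ramification index at each point above each $x$ is exactly $e_x$.
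\end{stat}

Taking $X=\PP^1$ and forgetting the ramification gives back the theorem of Deschamps and Legrand. Taking $g\geq2$ and all $e_x=1$ gives unramified realizations, over every field.

Theorem \ref{T1} is a special case of a classification which allows wild ramification and non-constant groups. Let $F/K$ be a finite Galois extension, not necessarily regular. We say that $E/K$ \emph{has the ramification of $F/K$} if, for every $x\in X(\kb)$, all the completions of $E\kb$ and $F\kb$ above $x$ are isomorphic over the completion of $K\kb$ at $x$. Let $\Omega$ be the maximal everywhere unramified extension of $F\kb$, and put $N=\Gal(\Omega/K\kb)$. Extending automorphisms of $\kb$ to $\Omega$ yields an outer action
$$\rho:\Gk\longrightarrow\Out(N).$$
For $F=K$, this is the usual outer action on the geometric fundamental group of $X$. Our main result is the following.

\begin{stat}{Theorem}\label{T2}
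Assume that $F\kb$ has genus at least $2$. For a finite $\Gk$-group $G$, the following are equivalent:

{\rm i)} there is a regular extension $E/K$ which has the ramification of $F/K$ and satisfies $\uAut(E/K)\cong G$ as $\Gk$-groups,

{\rm ii)} there is a continuous $\Gk$-equivariant homomorphism $\psi:\ker\rho\to G$ such that each $z\in\ker\rho$ acts on $G$ as conjugation by $\psi(z)$.

\noindent In particular, {\rm i)} holds whenever $\Gk$ acts trivially on $G$. It holds for all $G$ if and only if $\rho$ is injective, and this is the case if $k$ is a number field, a finite extension of some $\QQ_\ell$, or a finite field.
\end{stat}

The hypothesis on the genus is necessary, even for constant groups (see \S4.2). In characteristic zero, we can also control all the automorphisms of the covering curve. Let $\mathcal A$ be the finite group of automorphisms of $X_{\kb}$ which preserve the ramification indices of $F/K$. Its elements extend to $\Omega$, so $\mathcal A$ also maps to $\Out(N)$.

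\begin{stat}{Theorem}\label{T3}
In the setting of Theorem \ref{T2}, assume $p=0$. If no non-trivial element of $\mathcal A$ has its image in $\rho(\Gk)$, then the equality
$$\Aut(E\kb/\kb)=\uAut(E/K)$$
can be added to {\rm i)}. Otherwise, it fails for every regular extension $E/K$ having the ramification of $F/K$. The first case always occurs if $k$ is a number field or a finite extension of some $\QQ_\ell$.
\end{stat}

Over a number field, Bragg's theorem thus remains true with any prescribed hyperbolic ramification. For instance, every finite \'etale group scheme over $\QQ$ is the full automorphism group scheme of a $\QQ$-curve carrying an invariant Belyi map, defined over $\QQ$, with all ramification indices above $0,1,\infty$ equal to $2,3,7$ respectively. Jones \cite{Jon19} had asked for curves or dessins over $\QQ$ with a given finite automorphism group. We obtain both at once, in any hyperbolic type.

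The group theory behind these results is not specific to the extension $K\kb/K$. It descends weak realizations along any Galois extension:

\begin{stat}{Theorem}\label{T4}
Let $M/k$ be a Galois extension. The following are equivalent:

{\rm i)} every finite group is a Galois group over some finite separable extension of $M$,

{\rm ii)} for every finite group $G$, there is a finite separable extension $E/k$, linearly disjoint from $M$, such that $\Aut(EM'/M')\cong G$ for every field $k\subseteq M'\subseteq M$.

\noindent If $k$ is Hilbertian, they hold if and only if $M$ is not separably closed.
\end{stat}

The last assertion contains the results of \cite{DL21} on the field of totally real numbers and on the closures of a Hilbertian field with respect to a class of finite groups.

Section 2 contains the group theory, and Section 3 the geometric input. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Section 4, and Theorem \ref{T4} in Section 5. The proofs use the classification of finite simple groups, through Lemma \ref{simple}. We make no attempt to bound $[E:K]$, and we do not know whether Theorem \ref{T3} has an analogue in positive characteristic.

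\sect{2.--- Rigid realizations in profinite groups.}

Subgroups of profinite groups are closed and homomorphisms are continuous. We write $\Nor$ and $\Cen$ for normalizers and centralizers. A finite group is \emph{involved} in a profinite group $N$ if it is a quotient of a subgroup of a finite quotient of $N$. We consider the property

\medskip\noindent\INV\ \ \emph{every finite group is involved in $N$.}\medskip

It suffices to test it on the alternating groups $A_n$. A simple group involved in $N$ is involved in $N'$ or in $N/N'$, for any normal subgroup $N'$. Hence $N$ has \INV\ if and only if $N'$ or $N/N'$ has it. In particular, $N$ has \INV\ if and only if any given open subgroup has it.

In this section, $\Gamma$ is a profinite group and $N$ is a normal subgroup of $\Gamma$.

\begin{stat}{Definition}
A ``rigid realization over $N$'' of a finite group $W$ is an epimorphism $\phi:L\to W$, where $L$ is an open subgroup of $\Gamma$, whose kernel $H$ satisfies

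{\rm (R1)} $HN=\Gamma$,

{\rm (R2)} every $\gamma\in\Gamma$ such that $\gamma(H\cap N)\gamma^{-1}\subseteq L$ belongs to $L$.
\end{stat}

\noindent{\bf Remarks:} 1) By (R1), we have $L=H(L\cap N)$, so $\phi(L\cap N)=W$. It follows that $\phi$ restricts to a rigid realization in any subgroup of $\Gamma$ containing $N$.

\noindent 2) If $q:\Gamma\to\overline\Gamma$ is an epimorphism, a rigid realization over $q(N)$ pulls back to a rigid realization over $N$. Indeed, $q(H\cap N)=q(H)\cap q(N)$ when $H$ contains $\ker q$.

\begin{stat}{Theorem}\label{rigid}
If $N$ has \INV, then every finite group has a rigid realization over $N$.
\end{stat}

\ssect{2.1.--- Proof of Theorem \ref{rigid}.}

We need four lemmas on finite groups.

\begin{stat}{Lemma}\label{linear}
For every $d$ there is an $n$ such that $A_n$ is involved in no finite subgroup of $\GL_d$ over any field.
\end{stat}
\begin{pf}
Choose primes $d<\ell_1<\ell_2$ and put $n=\ell_2^2$. One of these primes, say $\ell$, differs from the characteristic. The absolutely irreducible representations of an $\ell$-group then have $\ell$-power degree, so the finite $\ell$-subgroups of $\GL_d$ are abelian. The Sylow $\ell$-subgroups of $A_n$ are not.
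\end{pf}

\begin{stat}{Lemma}\label{simple}
For every $r\geq5$ there is an $n\geq5$ with the following property. If a finite simple group $S$ involves $A_n$, there is an embedding $\iota:A_r\to S$ such that $\alpha\circ\iota$ is $S$-conjugate to $\iota$ for every $\alpha\in\Aut(S)$.
\end{stat}
\begin{pf}
Simple groups of Lie type of bounded rank have faithful representations of bounded dimension. By the classification and Lemma \ref{linear}, we can therefore choose $n$ so that $S$ is alternating of degree $m$, or classical with natural module $V$ of dimension $m$, where $m\geq 2r+10$. For classical groups and their automorphisms we refer to \cite[Chapter 2]{KL90}. The automorphisms $\alpha$ with the required property form a subgroup containing $\Inn(S)$, so it is enough to consider generators of $\Out(S)$.

If $S=A_m$, the standard subgroup $A_r$ commutes with a transposition. If $S=\mathrm{PSL}(V)$, let $A_r$ permute the first $r$ vectors of a basis. These matrices are fixed by the field automorphisms, by the inverse transpose, and by conjugation by $\mathrm{diag}(1,\dots,1,\mu)$. This settles both cases.

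Otherwise $V$ carries a non-degenerate hermitian, alternating or quadratic form, with isometry group $I(V)$. The group $S$ is the projective image of the derived subgroup $I(V)'$, and every automorphism of $S$ is induced by a semilinear similarity \cite[Theorem 2.1.4]{KL90}. Write $V=V_0\perp V_1$, where $V_0$ has a basis consisting of $r$ mutually orthogonal hyperbolic pairs $(u_i,v_i)$. Let $A_r$ permute these pairs and fix $V_1$ pointwise. Since $A_r$ is perfect, this defines $\iota$.

Let $s$ be a semilinear similarity with multiplier $\mu$. The $(su_i,\mu^{-1}sv_i)$ are again mutually orthogonal hyperbolic pairs. By Witt's theorem, they are the images of the $(u_i,v_i)$ under some $h\in I(V)$. The determinant, the spinor norm and the Dickson invariant show that $I(V)=I(V)'\,I(V_1)$, so we may take $h\in I(V)'$. Now $h^{-1}s$ fixes each $u_i$, sends each $v_i$ to $\mu v_i$, and preserves $V_1$. It therefore commutes with $A_r$, and $s$ and $h$ conjugate $\iota$ in the same way.
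\end{pf}

\begin{stat}{Lemma}\label{sylow}
Every finite group $B$ has a solvable self-normalizing subgroup whose conjugacy class is stable under $\Aut(B)$.
\end{stat}
\begin{pf}
Among the solvable subgroups with stable conjugacy class, take $D$ of maximal order. If $D'/D$ is a Sylow subgroup of $\Nor_B(D)/D$, then $D'$ is solvable, and its class is stable by Sylow's theorem. So $D'=D$, and $\Nor_B(D)=D$.
\end{pf}

The next lemma encodes $W$ in the automorphisms of another group, as Entin and Tsang \cite{ET24} do with the groups of Cornulier and Sambale \cite{Sam24}. We need a perfect group. The use of Frucht's theorem in this subject goes back to \cite{FK78}.

\begin{stat}{Lemma}\label{perfect}
For every finite group $W$, there is a finite perfect group $P$ with no non-trivial homomorphism to $W$, together with a split epimorphism $\Aut(P)\to W$.
\end{stat}
\begin{pf}
By \cite{Fru39}, $W$ is the automorphism group of a finite simple graph. Choose $m\geq5$ with $|A_m|>|W|$, and a prime $\ell>m$. For each vertex $v$, take a copy $T_v$ of $A_m$ and a copy $V_v$ of its absolutely irreducible $(m-1)$-dimensional deleted permutation module over $\FF_\ell$. For each edge $\varepsilon=\{u,v\}$, put $V_\varepsilon=V_u\otimes V_v$. Let
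$$P=\Big(\bigoplus_\varepsilon V_\varepsilon\Big)\rtimes\prod_vT_v.$$
This group is generated by the conjugates of the $T_v$. So it is perfect and has no non-trivial homomorphism to $W$.

Its solvable radical is $R=\bigoplus V_\varepsilon$. The $V_\varepsilon$ are pairwise non-isomorphic simple modules, so they are the minimal normal subgroups of $P$ inside $R$. An automorphism of $P$ therefore permutes the $V_\varepsilon$, and also the simple factors $T_v$ of $P/R$. It preserves the relation ``$T_v$ acts non-trivially on $V_\varepsilon$'', which means $v\in\varepsilon$. This gives a homomorphism $\Aut(P)\to W$. Letting $W$ permute the factors gives a section.
\end{pf}

\begin{pf}[Proof of Theorem \ref{rigid}]
Given $W$, take $P$ as in Lemma \ref{perfect} and form $P\rtimes W$ using the section. Embed $P\rtimes W$ in some $A_r$, and let $n$ be given by Lemma \ref{simple}. In some finite quotient of $\Gamma$, the image of $N$ involves $A_n$. Hence so does a chief factor $S^m$ of this quotient lying below the image of $N$, and so does the simple group $S$. By Remark 2), we may assume that $\Gamma$ is finite and that $S^m$ is a normal subgroup of $\Gamma$ contained in $N$.

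Embed $A_r$ in $S^m$ by $(\iota,\dots,\iota)$. As $\Aut(S^m)=\Aut(S)\wr S_m$, every automorphism of $S^m$ takes this embedding to an $S^m$-conjugate. Thus $P\rtimes W\subseteq N$ and $\Gamma=N\Cen_\Gamma(P)$.

Put $\Gamma_P=\Nor_\Gamma(P)$, and let $\phi_0$ be the composite $\Gamma_P\to\Aut(P)\to W$. It is surjective because $\Gamma_P$ contains $P\rtimes W$. Its kernel contains $P$ and $\Cen_\Gamma(P)$, so $N\ker\phi_0=\Gamma$. Let $B=N\cap\ker\phi_0$, and let $D/P\subseteq B/P$ be given by Lemma \ref{sylow}. Set
$$L=\Nor_{\Gamma_P}(D),\qquad\phi=\phi_0|_L,\qquad H=\ker\phi.$$
The Frattini argument gives $\Gamma_P=BL$. Hence $\phi$ is surjective and $\ker\phi_0=BH$, which proves (R1). Moreover $H\cap N=L\cap B=\Nor_B(D)=D$.

Suppose now that $\gamma D\gamma^{-1}\subseteq L$. The group $\gamma P\gamma^{-1}$ lies in $L\cap N$ and has trivial image in $W$, so it lies in $D$. It is perfect and $D/P$ is solvable, so it equals $P$. Thus $\gamma\in\Gamma_P$. As $B$ is normal in $\Gamma_P$, we get $\gamma D\gamma^{-1}\subseteq L\cap B=D$, that is, $\gamma\in L$. This proves (R2).
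\end{pf}

\ssect{2.2.--- Twisting a rigid realization.}

The following variant of the classical field crossing construction will let us impose the ramification and the Galois action at the same time.

\begin{stat}{Proposition}\label{twist}
Let $\theta:\Gamma\to W$ be a homomorphism to a finite group. Let $N'\subseteq N\cap\ker\theta$ be normal in $\Gamma$, and let $\phi:L\to W$ be a rigid realization over $N'$, with kernel $H$. Put
$$H_\theta=\{\gamma\in L\mid\phi(\gamma)=\theta(\gamma)\},\qquad U=H_\theta\cap N.$$
Then $H_\theta$ is open and $H_\theta N'=\Gamma$. Moreover $\Nor_N(U)/U\cong\Cen_W(\theta(N))$, and conjugation by $h\in H_\theta$ on the left corresponds to conjugation by $\theta(h)$ on the right.
\end{stat}
\begin{pf}
By (R1) and Remark 1), the natural map $L\to W\times\Gamma/N'$ is surjective. Its kernel is $H\cap N'$. The group $H_\theta$ is the preimage of the graph of $\theta$, so $H_\theta N'=\Gamma$. It is open because it contains $H\cap\ker\theta$. Likewise, $L\cap N$ is the preimage of $W\times N/N'$, and $U$ is the preimage of the graph $\Theta$ of $\theta$ on $N/N'$.

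As $H\cap N'\subseteq U\subseteq L$, (R2) shows that $\Nor_N(U)\subseteq L$. So $\Nor_N(U)/U$ is the quotient by $\Theta$ of the normalizer of $\Theta$ in $W\times N/N'$. Each element of this product is uniquely of the form $(w,1)\xi$ with $\xi\in\Theta$, and it normalizes $\Theta$ exactly when $w$ centralizes $\theta(N)$. This gives the isomorphism. Finally, $h\in H_\theta$ conjugates $(w,1)$ to $(\theta(h)w\theta(h)^{-1},1)$.
\end{pf}

\sect{3.--- Two properties of fundamental groups of curves.}

Both results of this section are classical in characteristic zero. In characteristic $p$ they require covers whose groups may have order divisible by $p$. We obtain these as parameter spaces of covers whose groups have order prime to $p$, in the manner of Kodaira and Parshin (compare \cite{LV20}).

For a connected space or variety $Y$ and a finite group $\Delta$, write $H^1(Y,\Delta)$ for the set of conjugacy classes of homomorphisms $\pi_1(Y)\to\Delta$. Let $\kappa$ be a countable algebraically closed field of characteristic $p>0$, and embed its ring of Witt vectors $R$ in $\CC$. Call \emph{punctured curve} over a scheme the complement of finitely many disjoint sections (possibly none) in a smooth proper relative curve with geometrically connected fibres. We use the following part of Grothendieck's specialization theory \cite[Exp.~XIII, 2.9, 2.10 and 5.5]{SGA1}.

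\medskip\noindent(SP) \emph{Let $\mathcal B$ be a punctured curve over $R$, let $\mathcal U$ be a punctured curve over $\mathcal B$, and let $\Delta$ have order prime to $p$. Then the sets $H^1(\mathcal U_b,\Delta)$ are the geometric fibres of a finite \'etale cover of $\mathcal B$. The induced covers of $\mathcal B_\kappa$ and $\mathcal B_\CC$ are tame, and have the same monodromy group and the same ramification indices at the punctures.}

\ssect{3.1.--- Finite groups involved in the fundamental group.}

\begin{stat}{Proposition}\label{curve}
The fundamental group of a smooth projective connected curve $Z$ of genus at least $2$ over an algebraically closed field has \INV.
\end{stat}
\begin{pf}
In characteristic zero, $\pi_1(Z)$ surjects onto every symmetric group. In characteristic $p$, we may assume that the ground field $\kappa$ is countable, since $\pi_1(Z)$ does not change under extension of algebraically closed fields. Fix a prime $d\neq p$, a prime $\ell\geq5$ with $\ell\neq p$ and $\ell\equiv1\pmod d$, and $\lambda\in\FF_\ell^\times$ of order $d$. Let $\Delta$ be the group of the maps $z\mapsto\lambda^iz+b$ of $\FF_\ell$. Let $r\geq10$ be a multiple of $2d$. We show that $\pi_1(Z)$ involves $A_{r/2}$. For this we may replace $Z$ by any connected finite \'etale cover.

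$\bullet$ \emph{Reduction to a planar surface.} We may assume that $Z$ has genus greater than $r$. Lift it to a smooth proper curve $\mathcal Z$ over $R$. The surface $\mathcal Z(\CC)$ contains a closed disc with $r$ holes whose complement is connected and of positive genus. Cutting along a non-separating curve of this complement defines a cyclic cover of degree $d$. Since $d\neq p$, it comes from a cyclic \'etale cover of $\mathcal Z$. Replace $\mathcal Z$ by this cover. Then $\mathcal Z$ has an automorphism $\sigma$ without fixed points, and $\Sigma=\mathcal Z(\CC)$ contains a disc with $r$ holes $\Sigma_0$ which has connected complement and is disjoint from $\sigma\Sigma_0$.

Apply (SP) with $\mathcal B=\mathcal Z$ and $\mathcal U_x=\mathcal Z\setminus\{x,\sigma x\}$. It shows that the monodromy group of $\pi_1(\Sigma,x)$ on $H^1(\Sigma\setminus\{x,\sigma x\},\Delta)$ is a quotient of $\pi_1(Z)$. Take $x$ in the interior of $\Sigma_0$. The complement of $\Sigma_0$ is connected and contains the puncture $\sigma x$. So $\Sigma\setminus\{x,\sigma x\}$ deformation retracts onto $\Sigma_0\setminus\{x\}$ with a graph attached, and $\pi_1(\Sigma_0\setminus\{x\})$ is a free factor of its fundamental group. The restriction map
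$$H^1(\Sigma\setminus\{x,\sigma x\},\Delta)\longrightarrow H^1(\Sigma_0\setminus\{x\},\Delta)$$
is therefore surjective. It is $\pi_1(\Sigma_0,x)$-equivariant, because $\sigma x$ stays outside $\Sigma_0$ while $x$ moves inside. It thus suffices to prove that the monodromy group of $\pi_1(\Sigma_0,x)$ on the target involves $A_{r/2}$.

$\bullet$ \emph{Computation of the monodromy.}\footnote{This is the Gassner, or Jordan--Pochhammer, representation. For $d=2$, compare \cite{Hal08}.} The group $\pi_1(\Sigma_0\setminus\{x\})$ is free on a loop $y$ around $x$ and loops $a_1,\dots,a_r$ around the holes. Moving $x$ around the $j$-th hole acts by Artin's formulas \cite[\S1.4]{Bir74}: it conjugates $y$ and $a_j$ by $ya_j$, conjugates $a_i$ by $ya_jy^{-1}a_j^{-1}$ for $i<j$, and fixes $a_i$ for $i>j$.

Consider the homomorphisms which send $y$ to a homothety of ratio $\lambda$ and centre $z_0$, and each $a_i$ to a homothety of ratio $\lambda^{-1}$ and centre $z_i$. Their classes form a stable subset, which the vector $u=(z_i-z_0)_i$ identifies with $\FF_\ell^r/\langle\lambda\rangle$. The elements $ya_j$ and $ya_jy^{-1}a_j^{-1}$ map to the translations by $(\lambda-1)u_j$ and $(\lambda-2+\lambda^{-1})u_j$. So the $j$-th generator acts through the transvection
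$$T_j(u)=u+(\lambda^{-1}-1)u_jw_j,\qquad w_j=(1,\dots,1,0,\lambda,\dots,\lambda),$$
where the $0$ is in position $j$.

The $w_j$ form a basis. Indeed, if $\sum c_jw_j=0$, subtracting consecutive coordinates gives $c_{i+1}=\lambda c_i$. The first coordinate then gives $c_1(\lambda+\dots+\lambda^{r-1})=0$, and the sum in brackets is $-1$ because $d$ divides $r$. Now let $\mathcal T=\langle T_1,\dots,T_r\rangle$. A non-zero $\mathcal T$-stable subspace contains some $w_j$. It then contains every $w_i$, since the $i$-th coordinate of $w_j$ is non-zero for $i\neq j$. So $\mathcal T$ is irreducible.

By McLaughlin's theorem \cite{McL67}, an irreducible subgroup of $\mathrm{SL}_r(\FF_\ell)$ generated by transvections, with $\ell$ an odd prime, is $\mathrm{SL}_r(\FF_\ell)$ or $\mathrm{Sp}_r(\FF_\ell)$. Both contain $A_{r/2}$. Only scalars act trivially on $\FF_\ell^r/\langle\lambda\rangle$, so the monodromy group involves $A_{r/2}$.
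\end{pf}

\ssect{3.2.--- Galois covers with given tame ramification.}

The next statement is a form of Fenchel's conjecture; for positive characteristic, compare \cite[\S5]{Mit15}. We include a short proof.

\begin{stat}{Lemma}\label{fenchel}
Assume that $k$ is perfect and that $(e_x)$ satisfies condition {\rm i)} of Theorem \ref{T1}. Then there is a finite Galois extension $F/K$ with ramification index $e_x$ above each $x$.
\end{stat}
\begin{pf}
It is enough to find, for each $x$ with $e_x>1$, a Galois cover of $X_{\kb}$ with index $e_x$ above $x$ and index dividing $e_{x'}$ above every $x'$. Indeed, these covers are defined over a finite extension of $k$. By Abhyankar's lemma and the invariance of $(e_x)$, the Galois closure over $K$ of their compositum is then as required.

If $g\geq1$, use the Heisenberg group modulo $e_x$. Its order is not divisible by $p$, and it has two generators whose commutator has order $e_x$. By \cite[Exp.~XIII, 2.12]{SGA1}, it is the group of a cover branched only at $x$, with index $e_x$.

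If $g=0$, at least three points have index greater than $1$. So it suffices to construct a Galois cover of $\PP^1$ branched at $0,1,\infty$ with given indices $e_0,e_1,e_\infty>1$ not divisible by $p$. Take a prime $\ell\neq p$ with $\ell\equiv1\pmod{2e_0e_1e_\infty}$, and elements $\zeta_x\in\FF_\ell^\times$ of order $e_x$. Let $\lambda$ be a square root of $\zeta_0\zeta_1\zeta_\infty$ of order not divisible by $p$, and put $\Delta=\FF_\ell\rtimes\langle\lambda,\zeta_0,\zeta_1,\zeta_\infty\rangle$. In $H^1(\PP^1\setminus\{0,1,\infty,t\},\Delta)$, consider the classes of the homomorphisms $\tau$ for which the loops around $t$ and $x\in\{0,1,\infty\}$ have linear parts $\lambda$ and $\zeta_x/\lambda$. The product of these four numbers is $1$. As $t$ varies, these classes form a finite cover of $\PP^1\setminus\{0,1,\infty\}$. By (SP), it remains to check over $\CC$ that its local monodromy at $x$ has order $e_x$.

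Choose generating loops with $yabc=1$, where $y$ and $a$ go around $t$ and $x$, such that the local monodromy conjugates $\tau(y)$ and $\tau(a)$ by $\delta=\tau(ya)$ and fixes $\tau(b)$ and $\tau(c)$. The linear part of $\delta$ is $\zeta_x\neq1$, so $\delta$ has order $e_x$. The order of the local monodromy thus divides $e_x$. Now choose $\tau$ such that $\delta$ fixes $0$ while $\tau(y)$ and $\tau(b)$ do not. The groups $\langle\tau(y),\tau(a)\rangle$ and $\langle\tau(b),\tau(c)\rangle$ are then non-abelian, so their centralizers in $\Delta$ are trivial. Hence the $j$-th power of the local monodromy fixes the class of $\tau$ only if $\delta^j=1$.
\end{pf}

\sect{4.--- Application to the Regular Weak Inverse Galois Problem.}

Replacing $k$ by its perfect closure does not change the absolute Galois groups of $k$ and $K$, or anything over $\kb$. We therefore assume in this section that $k$ is perfect. We fix a finite Galois extension $F/K$ such that $F\kb$ has genus at least $2$. The field $\Omega$ is Galois over $K$, and we put
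$$\Gamma=\Gal(\Omega/K),\qquad N=\Gal(\Omega/K\kb),\qquad N_0=\Gal(\Omega/F\kb).$$
Thus $\Gamma/N=\Gk$, and $N_0$ is the fundamental group of a projective curve of genus at least $2$. So $N$ is topologically finitely generated, and it has \INV\ by Proposition \ref{curve}. The inertia groups $I\subseteq N$ of the places of $\Omega$ over $\kb$ are permuted by $\Gamma$ and meet $N_0$ trivially.

An extension $E/K$ has the ramification of $F/K$ if and only if $E=\Omega^H$ for an open subgroup $H$ of $\Gamma$ which meets every inertia group trivially. It is regular if and only if $HN=\Gamma$. In that case
$$\uAut(E/K)=\Nor_N(H\cap N)/(H\cap N),$$
and $\Gk=H/(H\cap N)$ acts by conjugation.

We shall also use the following fact.

\medskip\noindent$(*)$ \emph{If $\ell\geq5$ is a prime different from $p$, then $(\ZZ/\ell\ZZ)^3$ does not act faithfully on a curve of genus at most $1$ over $\kb$.}\medskip

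\noindent Indeed, a finite $\ell$-group of automorphisms is cyclic in genus $0$ and consists of translations in genus $1$.

\ssect{4.1.--- Preliminary results.}

\begin{stat}{Lemma}\label{centre}
{\rm 1)} Every open subgroup of $N$ has trivial centralizer in $N$.

\noindent{\rm 2)} The open characteristic subgroups $N_2$ of $N$ such that $N/N_2$ has trivial centre form a basis of neighbourhoods of $1$.

\noindent{\rm 3)} Let $k$ be a number field, a finite extension of some $\QQ_\ell$, or a finite field. Then every open subgroup of $N$ which is normal in $\Gamma$ has trivial centralizer in $\Gamma$.
\end{stat}
\begin{pf}
Let $N_1\subseteq N_0$ be an open characteristic subgroup of $N$; these form a basis of neighbourhoods of $1$. The group $Q_1=N/N_1$ acts faithfully on the curve with function field $\Omega^{N_1}$, whose genus $g_1$ is at least $2$. Choose an odd prime $\ell\neq p$ not dividing $|Q_1|$. Then $Q_1$ acts faithfully on the $\ell$-torsion of the Jacobian (by \cite[Theorem 1.13]{DM69} and Serre's lemma), that is, on $V=N_1^{\rm ab}/\ell$.

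1) The centralizer of $N_1$ in $N$ is thus contained in $N_1$. Now let $N_1$ shrink.

2) By Maschke's theorem, $V/V^{Q_1}$ is a faithful $Q_1$-module without non-zero fixed vectors. The kernel $N_2$ of $N_1\to V/V^{Q_1}$ is therefore as required.

3) It suffices to treat the centralizer $C_1$ of $N_1$ in $\Gamma$. By 1), it embeds in $\Gk$ as a normal subgroup. Choose an open subgroup $\Gamma_1$ of $\Gamma$ with $\Gamma_1\cap N=N_1$. It is the fundamental group of a smooth projective geometrically connected curve of genus $g_1$ over a finite extension $k_1$ of $k$. The outer action $\mathrm G_{k_1}\to\Out(N_1)$ is injective. For number fields and local fields, this is the theorem of Hoshi and Mochizuki \cite[Theorem C]{HM11}. For finite fields, the determinant on the Tate modules is the $g_1$-th power of the prime-to-$p$ cyclotomic character, and this power is injective on $\widehat\ZZ$. It follows that $C_1\cap\Gamma_1=1$, so $C_1$ is finite. For these fields, $\Gk$ has no non-trivial finite normal subgroup.
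\end{pf}

\begin{stat}{Proposition}\label{unram}
Let $N'\subseteq N$ be a normal subgroup of $\Gamma$ such that $N/N'$ does not have \INV. Then every finite group $W$ has a rigid realization $\phi:L\to W$ over $N'$ such that $\phi(L\cap I)=1$ for every inertia group $I$.
\end{stat}
\begin{pf}
We first pass to a curve of genus at least $2$ with no automorphisms over $X$. In the symmetric group $W_1$ of degree $21\cdot43$, consider the subgroups
$$Y=\prod_{i=1}^{21}(S_i\times S_{43-i})\ \subseteq\ Y'=(S_{43})^{21}.$$
The orbits of $Y$ have distinct sizes, so $Y$ is self-normalizing. On the other hand, $\Nor_{W_1}(Y')/Y'\cong S_{21}$.

The group $N'$ has \INV, so Theorem \ref{rigid} gives a rigid realization $\phi_1:L_1\to W_1$ over $N'$. Put $\Gamma_1=\phi_1^{-1}(Y)$ and $N_1=\Gamma_1\cap N$. The field $\Omega^{N_1}$ contains the fixed field of $\phi_1^{-1}(Y')\cap N$, on which $S_{21}$ acts faithfully by $\kb$-automorphisms. By $(*)$ with $\ell=5$ or $7$, the genus of $\Omega^{N_1}$ is at least $2$.

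Let $J$ be the subgroup generated by the groups $N_1\cap I$. It is normal in $\Gamma_1$, and $N_1/J$ has \INV\ by Proposition \ref{curve}. Let $N''$ be the intersection of $N'$ with all the conjugates of $\Gamma_1$. It is normal in $\Gamma$ and open in $N'$. So $N_1/N''$ does not have \INV, and the image of $N''$ in $N_1/J$ must have it. Apply Theorem \ref{rigid} in $\Gamma_1/J$ and pull back. We get a rigid realization $\phi:L\to W$ over $N''$ in the group $\Gamma_1$, whose kernel $H$ contains $J$. In particular, $\phi(L\cap I)=1$ for all $I$.

It remains to check that $\phi$ is rigid over $N'$ in $\Gamma$. As $HN''=\Gamma_1$ and $\Gamma_1N'=\Gamma$, (R1) holds. Suppose that $\gamma\in\Gamma$ conjugates $H\cap N'$ into $L$. It then conjugates $\Gamma_1\cap N'=(H\cap N')N''$ into $\Gamma_1$. By (R2) for $\phi_1$, we have $\gamma\in L_1$, and $\phi_1(\gamma)$ normalizes $\phi_1(\Gamma_1\cap N')=Y$. Hence $\gamma\in\Gamma_1$. Now (R2) for $\phi$ in $\Gamma_1$ gives $\gamma\in L$.
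\end{pf}

\ssect{4.2.--- Proofs of Theorems \ref{T1} and \ref{T2}.}

\begin{pf}[Proof of Theorem \ref{T2}]
Let $C=\Cen_\Gamma(N)$. By Lemma \ref{centre}, $C\cap N=1$. The projection $\Gamma\to\Gk$ thus identifies $C$ with $\ker\rho$.

i) $\Rightarrow$ ii). Write $E=\Omega^H$ and $U=H\cap N$. Since $\Gamma=NH$, we have $\Nor_\Gamma(U)=\Nor_N(U)H$, and so $\Nor_\Gamma(U)/U=G\rtimes\Gk$. The group $C$ normalizes $U$, and its image in $G\rtimes\Gk$ is a normal subgroup which centralizes $G$. Write $\psi(z)^{-1}z$ for the image of the element of $C$ above $z\in\ker\rho$. As this element centralizes $G$, $z$ acts on $G$ as conjugation by $\psi(z)$. For the same reason,
$$\psi(z)^{-1}z\cdot\psi(z')^{-1}z'=(\psi(z)\psi(z'))^{-1}zz',$$
so the continuous map $\psi$ is a homomorphism. It is equivariant because the image of $C$ is normalized by $\Gk$.

ii) $\Rightarrow$ i). We construct a homomorphism $\theta$ to which Proposition \ref{twist} applies. Let $\Gamma$ act on $G$ through $\Gk$, and view $\psi$ as a map on $C$. By ii) and the computation above, the elements $\psi(c)^{-1}c$ with $c\in C$ form a closed normal subgroup of $G\rtimes\Gamma$. Let $\Lambda$ be the quotient. It contains $G$ as a normal subgroup, and $\Lambda/G=\Gamma/C$. Choose an open normal subgroup $\Lambda_1$ of $\Lambda$ with $\Lambda_1\cap G=1$.

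Consider the centreless quotients $Q=N/N_2$ of Lemma \ref{centre} with $N_2\subseteq N_0$, and let $C_Q$ be the kernel of $\Gamma\to\Aut(Q)$. The $C_Q$ form a filtered family of open subgroups with intersection $C$. By compactness, if $N_2$ is small enough, then $C_Q/C$ is contained in the image of $\Lambda_1$ in $\Gamma/C$. Fix such a $Q$, and replace $\Lambda_1$ by its intersection with the preimage of $C_Q/C$. Let $W=\Lambda/\Lambda_1$, and let $\theta:\Gamma\to W$ be the natural map. We have an exact sequence
$$1\longrightarrow G\longrightarrow W\longrightarrow\Gamma/C_Q\longrightarrow1,\qquad\Gamma/C_Q\subseteq\Aut(Q).$$
The map $\theta$ lifts the projection $\Gamma\to\Gamma/C_Q$, and conjugation by $\theta(\gamma)$ induces the given action of $\gamma$ on $G$. In particular, $\theta(N)$ centralizes $G$. The image of $\theta(N)$ in $\Aut(Q)$ is $\Inn(Q)$, whose centralizer is trivial because $Q$ has trivial centre. Therefore
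$$\Cen_W(\theta(N))=G\qquad\text{and}\qquad N\cap\ker\theta\subseteq N\cap C_Q=N_2\subseteq N_0.$$

Let $N'\subseteq N\cap\ker\theta$ be any normal subgroup of $\Gamma$ such that $N/N'$ does not have \INV, for instance $N\cap\ker\theta$ itself. Take $\phi:L\to W$ as in Proposition \ref{unram}, and let $E$ be the fixed field of $H_\theta$. By Proposition \ref{twist}, $E/K$ is regular and $\uAut(E/K)\cong G$ as $\Gk$-groups. If $\sigma\in H_\theta$ lies in an inertia group $I$, then $\theta(\sigma)=\phi(\sigma)=1$. So $\sigma\in I\cap N_0=1$. Hence $E/K$ has the ramification of $F/K$.

We turn to the last assertions. If $\Gk$ acts trivially on $G$, or if $\rho$ is injective, then $\psi=1$ satisfies ii). If $\rho$ is not injective, choose a finite Galois extension $k'/k$ on which $\ker\rho$ acts non-trivially. Then ii) fails for the abelian group $\FF_2[\Gal(k'/k)]$. For the fields listed in the theorem, $C=1$ by part 3) of Lemma \ref{centre}.
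\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
If i) holds, take $F$ as in Lemma \ref{fenchel}. By the Riemann--Hurwitz formula, $F\kb$ has genus at least $2$. Theorem \ref{T2}, applied with the trivial action, gives ii). If i) fails, the same formula shows that $E\kb$ has genus at most $1$ whenever $E/K$ has the indices $e_x$. Then ii) fails by $(*)$.
\end{pf}

\noindent{\bf Remarks:} 1) The hypothesis of Theorem \ref{T2} cannot be dropped. If $F\kb$ has genus at most $1$, so do its finite unramified extensions. So does $E\kb$ whenever $E/K$ has the ramification of $F/K$, and $(*)$ applies.

\noindent 2) We have $H_\theta N'=\Gamma$, and $N'$ can be taken inside any open normal subgroup of $\Gamma$. By induction, each admissible $G$ has infinitely many realizations as in Theorem \ref{T2} which remain linearly disjoint over $K\kb$.

\ssect{4.3.--- Proof of Theorem \ref{T3}.}

Now let $p=0$, and let $e_x$ denote the ramification indices of $F/K$. We first show that the automorphisms of suitable covers descend to $X_{\kb}$. For non-arithmetic groups, this is the commensurator argument used in \cite{BL05,Jon19}.

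\begin{stat}{Lemma}\label{descend}
There is an $n\geq5$ with the following property. Let $U$ be an open subgroup of $N$ which meets every inertia group trivially and maps onto every finite quotient of $N$ not involving $A_n$. Then every $\kb$-automorphism of $\Omega^U$ preserves $K\kb$ and induces an element of $\mathcal A$.
\end{stat}
\begin{pf}
The statement is geometric and is unaffected by a change of algebraically closed field, so we may take $\kb=\CC$. Then $N$ is the profinite completion of a cocompact Fuchsian group $\Phi\subset\mathrm{PSL}_2(\mathbb R)$ which uniformizes $X$ with the indices $e_x$. The group $\Psi=U\cap\Phi$ is torsion-free, and $\Aut(\Omega^U/\CC)=\Nor(\Psi)/\Psi$, with normalizers taken in $\mathrm{PSL}_2(\mathbb R)$. The group $\Nor(\Psi)$ lies in the commensurator $\mathcal C$ of $\Phi$. We claim that, for large $n$, it lies in a lattice $\Phi^+\supseteq\Phi$ which depends only on $\Phi$. For the facts used below, see \cite[\S8.4 and \S10.3]{MR03}.

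If $\Phi$ is not arithmetic, $\mathcal C$ is a lattice by Margulis' theorem, and we take $\Phi^+=\mathcal C$.

If $\Phi$ is arithmetic, $\mathcal C$ lies in the projective multiplicative group of a quaternion algebra over a number field $k_0$, with ring of integers $\mathcal O$. The adjoint representation embeds $\mathcal C$ in $\GL_3(k_0)$, and $\Phi$ is commensurable with $\mathcal C\cap\GL_3(\mathcal O)$. Let $\overline\Phi$ be the closure of $\Phi$ in $\GL_3$ of the finite ad\`eles of $k_0$. It is a quotient of $N$, and it has an open subgroup contained in $\prod_v\GL_3(\mathcal O_v)$. It follows that $\Phi$ has finite index in $\mathcal C\cap\overline\Phi$. It also follows from Lemma \ref{linear} that $\overline\Phi$ does not involve $A_n$ for large $n$, since the kernels of reduction modulo $v$ are prosolvable. For such $n$, the group $\Psi$ is dense in $\overline\Phi$. Then $\Nor(\Psi)$ normalizes $\overline\Phi$, and so it normalizes the lattice $\mathcal C\cap\overline\Phi$. We take $\Phi^+=\Nor(\mathcal C\cap\overline\Phi)$. This proves the claim.

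Let $\Phi_0$ be the intersection of the $\Phi^+$-conjugates of $\Phi$. Enlarge $n$ so that the finite group $\Phi/\Phi_0$ does not involve $A_n$. Then $\Phi=\Psi\Phi_0$, so $\Nor(\Psi)$ normalizes $\Phi$. This is the assertion of the lemma.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
By Abhyankar's lemma, $\Omega$ is the largest algebraic extension of $K\kb$ whose ramification indices divide the $e_x$. It is therefore Galois over the fixed field $K^*\subseteq K$ of $\mathcal A\rtimes\Gk$ in $K\kb$, which is the function field of the $k$-curve $X/\mathcal A$. Put $\Gamma^*=\Gal(\Omega/K^*)$ and $N^*=\Gal(\Omega/K^*\kb)$. Then $N$ is normal in $\Gamma^*$, and
$$N^*/N=\mathcal A,\qquad\Gamma\cap N^*=N,\qquad\Gamma N^*=\Gamma^*.$$
The Galois closure $F^*$ of $F/K^*$ lies in $\Omega$. So $(\Gamma^*,N^*)$ is the pair attached to $F^*/K^*$, and the results of \S4.1 apply to it.

Let $C^*=\Cen_{\Gamma^*}(N)$. The condition that no non-trivial element of $\mathcal A$ has its image in $\rho(\Gk)$ means exactly that $C^*\subseteq\Gamma$. For number fields and finite extensions of $\QQ_\ell$, part 3) of Lemma \ref{centre} gives $C^*=1$.

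Suppose first that there is a $c\in C^*\setminus\Gamma$, and let $E=\Omega^H$ be regular. As $HN^*=\Gamma^*$, there is an $h\in H$ with $hc\in N^*$. This element normalizes $H\cap N$ and is not in $N$. So it induces a $\kb$-automorphism of $E\kb$ which is non-trivial on $K\kb$.

Suppose now that $C^*\subseteq\Gamma$, and let $G$ satisfy ii). We repeat the proof of ii) $\Rightarrow$ i) with the following choices. By compactness, we can take $Q$ such that the kernel of $\Gamma^*\to\Aut(Q)$ lies in $\Gamma$. Let $n$ be given by Lemma \ref{descend}, and let $N_3$ be the intersection of the open normal subgroups of $N$ whose quotient does not involve $A_n$. It is characteristic in $N$, and $N/N_3$ does not involve $A_n$. Let $N'$ be the intersection of $N_3$ with all the $\Gamma^*$-conjugates of $\ker\theta$. Then $N^*/N'$ does not have \INV. Apply Proposition \ref{unram} to $(\Gamma^*,N^*)$ to get $\phi:L\to W$, rigid over $N'$ in $\Gamma^*$. Its restriction to $L\cap\Gamma$ is rigid in $\Gamma$ and trivial on inertia. We use this restriction to define $H_\theta$, $U=H_\theta\cap N$ and $E$. As before, $E$ satisfies i).

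We have $UN'=N$. By Lemma \ref{descend}, every $\kb$-automorphism of $E\kb=\Omega^U$ is induced by some $\alpha\in N^*$ which normalizes $U$. We must show that $\alpha\in N$. Since $\ker\phi\cap N'\subseteq U\subseteq L$, (R2) gives $\alpha\in L$. As $\phi$ and $\theta$ agree on $U$,
$$\theta(\alpha u\alpha^{-1})=\phi(\alpha)\theta(u)\phi(\alpha)^{-1}\qquad(u\in U).$$
Choose $\gamma\in\Gamma$ with $\theta(\gamma)\equiv\phi(\alpha)$ modulo $G$. Reducing the identity modulo $G$ shows that $\alpha u\alpha^{-1}$ and $\gamma u\gamma^{-1}$ have the same image in $\Inn(Q)\cong Q$. Since $U$ maps onto $Q$, the element $\gamma^{-1}\alpha$ acts trivially on $Q$. By the choice of $Q$, it lies in $\Gamma$. Hence $\alpha\in\Gamma\cap N^*=N$.
\end{pf}

\noindent{\bf Remark:} The obstructions in Theorems \ref{T2} and \ref{T3} both occur. Let $k=\CC(s)$, let $X$ be the curve $y^2=sf(x)$ with $f\in\CC[x]$ separable of degree $6$, and take $F=K$. Then $\rho$ factors through $\Gal(k(\sqrt s)/k)$, whose generator acts as the hyperelliptic involution. So Bragg's theorem does not hold for unramified covers over an arbitrary field.

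\sect{5.--- Application to Galois extensions of a field.}

We finish by applying Theorem \ref{rigid} directly to an absolute Galois group.

\medskip
\begin{pf}[Proof of Theorem \ref{T4}]
If ii) holds, then $EM$ is Galois with group $G$ over the finite separable extension $(EM)^G$ of $M$. This gives i).

Conversely, i) says that the normal subgroup $N=\mathrm G_M$ of $\Gamma=\Gk$ has \INV. Let $\phi:L\to G$ be a rigid realization over $N$, and let $E$ be the fixed field of its kernel $H$. By (R1), $E$ and $M$ are linearly disjoint over $k$. Let $\Gamma'\supseteq N$ be the absolute Galois group of an intermediate field $M'$. By (R2), the normalizer of $H\cap\Gamma'$ in $\Gamma'$ is $L\cap\Gamma'$. Hence $\Aut(EM'/M')\cong\phi(L\cap\Gamma')=G$.

Finally, let $k$ be Hilbertian. If $M$ is separably closed, i) fails. Otherwise $M$ has a proper finite separable extension. This extension is Hilbertian by Weissauer's theorem \cite[Theorem 13.9.1]{FJ08}, so every symmetric group is a Galois group over it, and i) holds.
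\end{pf}

\noindent{\bf Remark:} Entin \cite[Theorem 4]{Ent24} solves the Weak Inverse Galois Problem over the fields which have $S_n$ or $A_n$ as a Galois group for infinitely many $n$. Every such field $M$ satisfies i). Theorem \ref{T4} then provides realizations which are already defined over any given subfield over which $M$ is Galois.

\end{document}
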